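\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\rmK}{\mathrm{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\e}{\operatorname{e}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}

\begin{document}

\title{Huneke--Wiegand conjecture and a length inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goto, Takahashi, Taniguchi and Truong bounded from below the multiplicity of a one-dimensional Cohen--Macaulay local ring $R$ having a faithful ideal $I$, neither free nor canonical, whose tensor product with its canonical dual $I^\vee$ is torsionfree. We prove their theorem by estimating the cokernel of a single map, with no passage to the endomorphism ring and no case analysis. The argument gives the sharp bound $\e(R)\ge(\mu_R(I)+1)(\mu_R(I^\vee)+1)$, so that no such ideal exists when $\e(R)\le 8$.
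\end{abstract}

\maketitle

\section{Introduction}

A tensor product of torsionfree modules usually has torsion, and one expects its absence to put strong restrictions on the factors. Much of the work in this direction has been guided by the following conjecture, which we state for ideals.

\begin{conj}[Huneke--Wiegand \cite{HW}]\label{HWC}
Over a one-dimensional Gorenstein local domain $R$, every ideal $I$ for which $I\otimes_R\Hom_R(I,R)$ is torsionfree is principal.
\end{conj}

\noindent
This is true for hypersurfaces \cite{HW}, but counterexamples were found in 2026 by Pham \cite{P} and by Christensen, Gerko and Iyengar \cite{CGI}. It remains of interest to know how large the multiplicity of a counterexample must be. Goto, Takahashi, Taniguchi and Truong studied this question over Cohen--Macaulay rings, using the canonical dual $I^\vee=\Hom_R(I,\rmK_R)$. Their main result reads as follows.

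\begin{thm}[{\cite[Theorem 1.4]{GTTT}}]\label{old}
Suppose that $R$ is a one-dimensional Cohen--Macaulay local ring with canonical module $\rmK_R$ and that $I$ is a faithful ideal. Put $r=\mu_R(I)$ and $s=\mu_R(I^\vee)$.
\begin{enumerate}[\rm(1)]
\item If $r,s\ge2$ and the evaluation map $I\otimes_RI^\vee\to\rmK_R$ is bijective, then $\e(R)>(r+1)s\ge6$.
\item If $\e(R)\le6$ and $I\otimes_RI^\vee$ is torsionfree, then $I\cong R$ or $I\cong\rmK_R$.
\end{enumerate}
\end{thm}

In \cite{GTTT}, assertion (1) is obtained by proving $\e(R)\ge(r+1)s$ and then excluding equality by a second argument. For assertion (2), one completes $R$, applies (1) to the local factors of the ring $I:I$, reconciles the factors through a case analysis, and returns to $R$ by a principle of change of rings. The same paper treats monomial ideals of numerical semigroup rings of multiplicity $7$, shows that (2) fails in multiplicity $9$, and leaves multiplicity $8$ open even for monomial ideals.

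Huneke, Iyengar and Wiegand \cite{HIW} later considered the dual $\Hom_R(I,R)$ of a reflexive ideal. They proved the corresponding non-strict inequality, and with a separate argument for $r=s=2$ they settled Conjecture \ref{HWC} for $\e(R)\le8$. Their results concern $I^\vee$ only when $R$ is Gorenstein. The threshold $8$ is also known for semidualizing modules, under the much stronger assumption that all higher self-extensions vanish \cite[Proposition 4.5]{NSTV}.

The aim of this paper is to give one short argument for both parts of Theorem \ref{old}. It proves more.

\begin{thm}\label{main}
Let $R$, $I$, $r$ and $s$ be as in Theorem \ref{old}, and assume that $I\otimes_RI^\vee$ is torsionfree.
\begin{enumerate}[\rm(1)]
\item If $r,s\ge2$, then $\e(R)\ge(r+1)(s+1)$.
\item If $\e(R)\le8$, then $I\cong R$ or $I\cong\rmK_R$.
\end{enumerate}
\end{thm}

\noindent
Theorem \ref{old} is contained in Theorem \ref{main}, because $\rmK_R$ is torsionfree and $(r+1)(s+1)>(r+1)s$. Assertion (2) also settles the case of multiplicity $8$, for arbitrary faithful ideals. In combination with a result of \cite{HIW} it has the following companion, which extends the bounds $\e(R)\le8$ for Gorenstein rings and $\e(R)\le10$ for complete intersections given there.

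\begin{cor}\label{gor}
Let $R$ be a one-dimensional Gorenstein local ring with $\e(R)\le11$. A faithful ideal $I$ for which $I\otimes_R\Hom_R(I,R)$ is torsionfree is principal.
\end{cor}

As in \cite{GTTT}, we reduce modulo a parameter and compare the length of a module with its number of generators; a similar comparison is made in \cite[Section 3]{HIW}. What is new is the module to which we apply it, which involves $I$ and $I^\vee$ symmetrically (see Remark \ref{origin}). The estimate is made in Section 2, and Theorem \ref{main} and Corollary \ref{gor} are deduced in Section 3. Apart from the corollary, only textbook facts on duality and multiplicity are used. Section 4 shows that the bound is attained for all $r,s\ge2$.

Throughout, rings are commutative and Noetherian, and modules are finitely generated. We write $\mu_R(-)$ for the minimal number of generators, $\ell_R(-)$ for the length, and $\e(R)$ for the multiplicity of a local ring $R$ with respect to its maximal ideal $\m$.

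\section{A length inequality}

In this section $(S,\n)$ is an Artinian local ring and $E$ is the injective hull of $S/\n$. By Matlis duality, the functor $\Hom_S(-,E)$ preserves length and every module is naturally isomorphic to its double dual \cite[Section 3.2]{BH}.

\begin{lem}\label{key}
Let $M$ be an $S$-module and $N=\Hom_S(M,E)$. Assume that $r=\mu_S(M)$ and $s=\mu_S(N)$ are at least $2$ and that $\ell_S(M\otimes_SN)=\ell_S(M)$. Then
$$\ell_S(M)\ge(r+1)(s+1).$$
\end{lem}

\begin{proof}
Put $e=\ell_S(M)$ and $T=M\otimes_SN$. The modules $M$, $N$, $T$ and $\Hom_S(M,M)\cong\Hom_S(T,E)$ all have length $e$. Choose minimal generators $x_1,\dots,x_r$ of $M$ and $y_1,\dots,y_s$ of $N$, and let $C$ be the cokernel of
$$
\varphi:M^{\oplus r}\oplus N^{\oplus s}\to T^{\oplus rs},\qquad
\bigl((u_i),(v_j)\bigr)\mapsto(u_i\otimes y_j-x_i\otimes v_j)_{i,j}.
$$

The element $((x_i),(y_j))$ is killed by $\varphi$. It belongs to a minimal system of generators of $M^{\oplus r}\oplus N^{\oplus s}$, so the image of $\varphi$ is generated by $r^2+s^2-1$ elements. Since $\mu_S(T^{\oplus rs})=r^2s^2$, we get
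\begin{equation}\label{lower}
\mu_S(C)\ge r^2s^2-(r^2+s^2-1)=(r^2-1)(s^2-1).
\end{equation}

Now let $((u_i),(v_j))\in\Ker\varphi$. Applying the evaluation map $T\to E$ gives $y_j(u_i)=v_j(x_i)$ for all $i,j$. If $\sum_ia_ix_i=0$ with $a_i\in S$, then $y_j(\sum_ia_iu_i)=v_j(\sum_ia_ix_i)=0$ for all $j$, and hence $\sum_ia_iu_i=0$ by duality. Thus there is an endomorphism $h$ of $M$ with $h(x_i)=u_i$ for all $i$. Moreover $v_j=y_j\circ h$, as the two sides agree on each $x_i$. So $\Ker\varphi$ lies in the image of the linear map $h\mapsto((h(x_i)),(y_j\circ h))$ on $\Hom_S(M,M)$. Therefore $\ell_S(\Ker\varphi)\le e$, and
\begin{equation}\label{upper}
\ell_S(C)=rse-(r+s)e+\ell_S(\Ker\varphi)\le(r-1)(s-1)e.
\end{equation}

As $\mu_S(C)\le\ell_S(C)$, the assertion follows from \eqref{lower} and \eqref{upper} upon dividing by $(r-1)(s-1)$.
\end{proof}

\begin{rem}\label{origin}
The module $C$ is the tensor product of the cokernels of the maps $S\to M^{\oplus r}$, $1\mapsto(x_i)$, and $S\to N^{\oplus s}$, $1\mapsto(y_j)$. The first of these maps occurs in \cite[Section 3]{GTTT}. Using both at once is what replaces the factor $s$ by $s+1$ and makes the analysis of equality unnecessary.
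\end{rem}

\section{Proof of Theorem \ref{main}}

Let $R$ be as in Theorem \ref{main}. We recall three standard facts from \cite[Sections 3.3, 4.6 and 4.7]{BH}.
\begin{enumerate}[(a)]
\item If $X$ is a torsionfree $R$-module, then $X^\vee$ is torsionfree, $X^{\vee\vee}\cong X$ and $\Ext^1_R(X,\rmK_R)=0$.
\item If $f\in\m$ is a non-zerodivisor, then $\rmK_R/f\rmK_R$ is the injective hull of the residue field of $R/fR$.
\item If $R/\m$ is infinite, then $\ell_R(R/fR)=\e(R)$ for some non-zerodivisor $f\in\m$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The flat extension $R\to R[t]_{\m R[t]}$ preserves the hypotheses and the numbers $r$, $s$, $\e(R)$, so we may assume that $R/\m$ is infinite. Take $f$ as in (c), and put
$$S=R/fR,\qquad M=I/fI,\qquad N=I^\vee/fI^\vee.$$
Then $\mu_S(M)=r$ and $\mu_S(N)=s$. Applying $\Hom_R(I,-)$ to the exact sequence $0\to\rmK_R\xrightarrow{f}\rmK_R\to\rmK_R/f\rmK_R\to0$, we see from (a) and (b) that $N$ is the Matlis dual of $M$ over $S$.

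Being faithful, $I$ contains a non-zerodivisor. Let $X$ be either $R$ or $I^\vee$. The surjection $I\otimes_RX\to IX$ has torsion kernel and torsionfree source, so it is bijective. Since $X/IX\cong fX/fIX$ has finite length,
$$\ell_R(IX/fIX)=\ell_R(X/fIX)-\ell_R(X/IX)=\ell_R(X/fX).$$
For $X=R$ this says $\ell_S(M)=\e(R)$. For $X=I^\vee$ it says $\ell_S(M\otimes_SN)=\ell_S(N)=\ell_S(M)$. Lemma \ref{key} now gives $\e(R)\ge(r+1)(s+1)$.

(2) By (1), either $I$ or $I^\vee$ is cyclic. Both modules are faithful, because $I\cong I^{\vee\vee}$. Hence $I\cong R$ or $I^\vee\cong R$, and in the latter case $I\cong R^\vee=\rmK_R$.
\end{proof}

For the corollary we quote \cite[Theorem 1.3(1)]{HIW}: over a local ring $R$ of dimension one, a reflexive ideal $I$ containing a non-zerodivisor is principal provided that $I\otimes_R\Hom_R(I,R)$ is torsionfree and that $I$ and $\Hom_R(I,R)$ are each generated by two elements. For Gorenstein rings this goes back to \cite{H}, where it is attributed to Huneke and Wiegand.

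\begin{proof}[Proof of Corollary \ref{gor}]
Here $\rmK_R\cong R$, and $I$ is reflexive by (a). If $I$ is not principal, then $r,s\ge2$, as in the proof of (2) above. Theorem \ref{main}(1) gives $(r+1)(s+1)\le11$, which forces $r=s=2$. This contradicts the quoted result.
\end{proof}

\section{Examples}

Neither bound in Theorem \ref{main} can be improved. For $r=s=2$ this is already shown by the ring $k[[t^9,t^{10},t^{11},t^{12},t^{15}]]$ and the ideal $(t^9,t^{10})$ of \cite[Example 7.3]{GTTT}. For general $r$ and $s$ we use the familiar construction of semidualizing modules by tensor products.

\begin{ex}
Let $k$ be a field and $r,s\ge2$. Put
$$A=k[[t^{r+1},t^{r+2},\dots,t^{2r+1}]],\qquad D=k[Y_1,\dots,Y_s]/(Y_1,\dots,Y_s)^2,$$
and $R=A\otimes_kD$. Let $K$ be an ideal of the domain $A$ isomorphic to $\rmK_A$, and let $I=K\otimes_kD$. Then $R$ is a one-dimensional Cohen--Macaulay local ring, $I$ is a faithful ideal, and
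$$\mu_R(I)=r,\qquad\mu_R(I^\vee)=s,\qquad I\otimes_RI^\vee\cong\rmK_R,\qquad\e(R)=(r+1)(s+1).$$
\end{ex}

\begin{proof}
The ring $R$ is local and is a finite free $A$-module. Hence it is Cohen--Macaulay of dimension one, $I$ is faithful, and $\rmK_R\cong\Hom_A(R,K)\cong K\otimes_kD'$, where $D'=\Hom_k(D,k)$. It follows that
$$I^\vee\cong\Hom_A(K,K)\otimes_k\Hom_D(D,D')\cong A\otimes_kD',$$
and so $I\otimes_RI^\vee\cong K\otimes_kD'\cong\rmK_R$. The rings $A/t^{r+1}A$ and $D$ have lengths $r+1$ and $s+1$, and their maximal ideals have square zero. Their types are therefore $r$ and $s$, whence $\mu_R(I)=\mu_A(K)=r$ and $\mu_R(I^\vee)=\mu_D(D')=s$. Finally, $t^{r+1}R$ is a reduction of the maximal ideal of $R$, so $\e(R)=\ell_R(R/t^{r+1}R)=(r+1)(s+1)$.
\end{proof}

\end{document}
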